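# Sum rules for spectral matrix measures and general Marchenko–Pastur laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamboa, Nagel and Rouault proved a sum rule for matrix measures relative to the Marchenko–Pastur law, the limiting spectral distribution of $Y^*Y$ for a Gaussian matrix $Y$. We extend it to the limiting distribution of $R+Y^*TY$, where $R$ and $T$ are Hermitian with arbitrary compactly supported spectral distributions. Nothing is assumed about the aspect ratio, the sign of $T$, the number of cuts or the behaviour at the edges. The result follows from an exact identity for block Jacobi matrices over an arbitrary tracial $C^*$-algebra. The proofs are deterministic.

**Keywords:** sum rules, block Jacobi matrices, matrix measures, Marchenko–Pastur law, Fuglede–Kadison determinant.

## 1. Introduction

Put $G(x)=x-1-\log x$. For a probability measure $\sigma$ with Jacobi coefficients $(a_k,b_k)$, the Killip–Simon sum rule [KS] reads
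$$\mathcal K(\mathrm{SC}\,|\,\sigma)+\sum_j\mathcal F_H(\lambda_j)=\sum_{k\ge1}\big[\tfrac12b_k^2+G(a_k^2)\big].$$
Here $\mathcal K$ is the relative entropy, SC is the semicircle law, the $\lambda_j$ are the atoms of $\sigma$ outside $[-2,2]$, and $\mathcal F_H(\lambda)=\int_2^{|\lambda|}\sqrt{t^2-4}\,dt$. Damanik, Killip and Simon [DKS] proved the version for $p\times p$ matrix measures.

Using large deviations, Gamboa, Nagel and Rouault [GNR1] recovered that version and found its counterpart for the Marchenko–Pastur law of ratio $\tau\in(0,1]$:
$$\mathcal K(\mathrm{MP}(\tau)\,|\,\Sigma)+\sum_j\mathcal F_L(\lambda_j)=\sum_{k\ge1}\big[\tau^{-1}\operatorname{tr}G(\zeta_{2k-1})+\operatorname{tr}G(\tau^{-1}\zeta_{2k})\big].\tag{1.1}$$
The matrices $\zeta_k$ come from the bidiagonal factorization of the block Jacobi matrix of $\Sigma$. Other work treats the matrix Kesten–McKay law [GNR2], scalar measures with polynomial potentials [NPVY, GNR3], finite gap sets [Y], and the semicircle law with infinite-dimensional blocks [Mi].

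The law $\mathrm{MP}(\tau)$ is the simplest of those found by Marchenko and Pastur [MP]. Let $Y_N$ be an $M\times N$ matrix of independent centred complex Gaussian entries with variance $1/N$. Let $R_N,T_N$ be uniformly bounded Hermitian matrices whose eigenvalue counting measures, divided by $N$, tend to $\rho$ and $\nu$. The spectral distribution of $R_N+Y_N^*T_NY_N$ then tends to the law $\mu=\mu_{\rho,\nu}$ whose Cauchy transform solves
$$g(z)=\int\Big(z-x-\int\frac{t\,d\nu(t)}{1-tg(z)}\Big)^{-1}d\rho(x).\tag{1.2}$$
We prove that every such law has a sum rule:
$$\mathcal K(\mu\,|\,\Sigma)+\sum_j\mathcal F_{\rho,\nu}(\lambda_j)=\min\Big\{\mathcal K(\rho\,|\,\Sigma_R)+\sum_{k\ge1}\mathcal G(A_k)\Big\}.\tag{1.3}$$
The minimum is over the realizations of $\Sigma$ as a spectral measure of an operator $R+Y^*TY$. The $A_k$ are the blocks of a bidiagonal form of $Y$, and all terms are nonnegative. For $\rho=\delta_0$ and $\nu=\tau^{-1}\delta_\tau$ the realization is unique, and (1.3) is (1.1).

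In general $\Sigma$ does not determine its realization. Each individual realization satisfies an exact identity, Theorem 2.1, in which $R$ and $T$ may be replaced by any tracial $C^*$-algebra.

These ensembles do not in general have the log-gas form used in [GNR1], and we proceed differently. We write the partial sums of the coefficient side in a closed form, which yields a chain rule in the cyclic vectors. Whitehead's factorization into elementary matrices then forces the absolutely continuous part to contribute a determinant. What remains is an invariant of the operators, which we compute. Random matrices serve as motivation, and no large deviation principle is claimed.

The closest work in method is Austin's [A1, A2]. He shows that the annealed entropy of random representations is a Fuglede–Kadison determinant plus an invariant of the representation, and derives a Szegő theorem for free groups. We take from him the form of this decomposition, the addition of a regular summand to isolate the invariant, and the use of compact perturbations to prove temperedness. Our partial sums are analogous to those defining Bowen's $f$-invariant [B]. Jacobi coefficients for noncommuting variables appear in [C]. Large deviations of the top eigenvalue of $Y^*TY$ are studied in [Ma, HM], and [HM] also approximates the population measure, as we do in Section 7. For polynomials in Gaussian matrices see [GHR].

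Section 2 contains the definitions and the two sum rules. Section 3 states the properties of the coefficient functional, and Section 4 deduces the sum rules from them. Those properties are proved in Sections 5–7 and the Appendix.

## 2. Block Jacobi matrices over an algebra

### 2.1 Construction

Scalar products are linear in the first variable. A closed subspace and its orthogonal projection share one symbol, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

Fix a separable unital $C^*$-algebra $\mathcal B$ with a faithful positive trace $\varphi$, not necessarily normalized. We treat two cases together by means of projections $e\in\mathcal B$, called *types*.

- In the **Hermite case** the only type is $e=\bar e=1$.
- In the **Laguerre case** there are two nonzero types $e_+$ and $e_-=1-e_+$, and $\bar e_\pm=e_\mp$.

A *system* $(H,X)$ is a unital representation of $\mathcal B$ on a separable Hilbert space $H$, with a bounded self-adjoint operator $X$ such that $Xe=\bar eX$. The algebra $\mathcal A=\mathcal B\langle x\rangle$ of noncommutative polynomials with coefficients in $\mathcal B$ acts on $H$ through $x\mapsto X$.

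A *tuple* is a column $u$ of vectors $u_a\in e_aH$ with prescribed types $e_a$. It is finite unless stated otherwise. Put
$$1_u=\operatorname{diag}(e_a),\qquad |u|=\sum\varphi(e_a),\qquad\|u\|^2=\sum\|u_a\|^2,\qquad H_u=\overline{\mathcal Au}.$$
The tuple $Xu$ has types $\bar e_a$. We write $(u,v)$ for concatenation, and $u\oplus v$ for the entrywise sum in a direct sum of systems. Finite-dimensional subspaces are always assumed to be spanned by tuples.

A matrix $g$ sending tuples like $u$ to tuples like $v$ is assumed to satisfy $g=1_vg1_u$. It is *square* if $1_v=1_u$. Inverses and logarithms are then taken in that corner, and $\varphi$ stands for $\operatorname{Tr}\otimes\varphi$.

Let $Z\subset H$ be closed and $\mathcal B$-invariant. Define orthogonal subspaces by
$$Z_1=Z,\qquad Z_1\oplus\dots\oplus Z_{k+1}=\overline{Z_1+\dots+Z_k+\mathcal BXZ_k}.$$
On their sum $X$ is block tridiagonal, with *Jacobi coefficients*
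$$B_k=Z_kXZ_k,\qquad A_k=Z_{k+1}XZ_k.$$

### 2.2 The reference system and the entropies

For a Hilbert space $L=\bigoplus_e eL$, let $\mathcal T(L)=\bigoplus_eL^2(\mathcal B)\bar e\otimes eL$, with $\mathcal B$ acting on the first factor. Put $\ell\xi=\bar e\otimes\xi$ for $\xi\in eL$. On the Fock space $\mathbb F=\bigoplus_{n\ge0}\mathcal T^n(L^2(\mathcal B))$ we have
$$\ell^*b\ell=\eta(b):=\sum_e\varphi(\bar eb)\,e\qquad(b\in\mathcal B).\tag{2.1}$$
The reference system is $(\mathbb F,s)$ with $s=\ell+\ell^*$.

This operator is $\mathcal B$-valued semicircular [S]. The vector $1\in L^2(\mathcal B)$ extends $\varphi$ to a faithful normal trace on $\mathcal M=W^*(\mathcal B,s)$, and $\mathbb F=L^2(\mathcal M)$. Equivalently, $s=\sqrt{\varphi(1)}\sum_e\bar es_0e$, where $s_0$ is a standard semicircular element free from $\mathcal B$. For any list of types, $\Omega$ denotes the tuple in $\mathbb F^{\oplus p}$ whose $a$-th entry is the vector $e_a$ of the $a$-th summand.

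Let $\mathcal C$ be a unital $C^*$-algebra with a positive trace $\varphi$, and let $\mathcal N$ be the von Neumann algebra of its GNS representation. Every representation of $\mathcal C$ splits into a *normal* part, which embeds in a multiple of $L^2(\mathcal N)$, and a *singular* part, which is disjoint from $L^2(\mathcal N)$. Accordingly $u=u^{\rm ac}\oplus u^{\rm s}$. The *density* of $u$ is the positive matrix $h_u$ over $L^1(\mathcal N)$ such that
$$\langle g\,u_a^{\rm ac},u_b^{\rm ac}\rangle=\varphi\big(g\,(h_u)_{ab}\big)\qquad(g\in\mathcal C).$$
Define
$$D_{\mathcal C}(u)=\varphi\log h_u,\qquad \mathcal K_{\mathcal C}(u)=\|u\|^2-|u|-D_{\mathcal C}(u)=\varphi\,G(h_u)+\|u^{\rm s}\|^2\in[0,\infty].\tag{2.2}$$
We write $D$ for $D_{\mathcal B}$. We write $D_{\mathcal A},\mathcal K_{\mathcal A}$ when $\mathcal C=C^*(\mathcal B,X\oplus s)$, in which case $\mathcal N=\mathcal M$.

In the commutative case, for a scalar measure $\sigma$ and a $p\times p$ measure $\Pi=h\,d\sigma+\Pi^{\rm s}$, formula (2.2) becomes
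$$\mathcal K(\sigma\,|\,\Pi)=\operatorname{tr}\Pi(\mathbb R)-p\,\sigma(\mathbb R)-\int\log\det h\,d\sigma .$$
For normalized measures this is the entropy in (1.1).

The coefficient side of our sum rules is
$$\mathcal J(Z)=\sum_{k\ge1}\big[\tfrac12\|B_k\|_2^2+\mathcal G(A_k)\big],\qquad\mathcal G(A_k)=\sup_w\mathcal K_{\mathcal B}(A_kw),$$
where $w$ runs over orthonormal tuples in $Z_k$. For $\mathcal B=\mathbb C$ and $\varphi(1)=1$, one has $\mathcal G(A_k)=\operatorname{tr}G(A_k^*A_k)$.

### 2.3 Sum rules

#### 2.3.1 The Hermite and Laguerre cases over an algebra

A system is *tempered* if $\|P(X)\|\le\|P(s)\|$ for every $P\in\mathcal A$. Let $\mathcal S$ be the class of systems with the following two properties.

- **(S1)** $\|P(X)\|_{\rm ess}\le\|P(s)\|$ for every $P\in\mathcal A$.
- **(S2)** Every subsystem on which $X=0$ is tempered.

In the setting of (1.1), (S1) is the condition on the essential support, and (S2) excludes an outlier at $0$.

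For a finite-dimensional subspace $K$ with orthonormal basis $w$, put
$$Q(K)=\|XK\|_2^2-\tfrac12\|KXK\|_2^2-|Xw|.$$
Call $K$ *recurrent* if $w=\Gamma Xw$ for some matrix $\Gamma$ over $\mathcal B$. Such subspaces play the role of eigenspaces. Their cost is
$$f(K)=Q(K)-D(Xw)-2\varphi\log|1_w-\Gamma s|,\qquad f(0)=0.\tag{2.3}$$
This depends only on $K$. Indeed, if $D(Xw)>-\infty$, the density of $Xw$ is injective and $\Gamma$ is unique. Otherwise $f(K)=\infty$.

**Theorem 2.1.** *Let $u$ be a finite or infinite tuple generating $(H,X)$, and let $A_k,B_k$ be the Jacobi coefficients of $Z=\overline{\mathcal Bu}$. If $(H,X)\in\mathcal S$, then, in $[0,\infty]$,*
$$\mathcal K_{\mathcal A}(u)+\sup_{K\ \rm recurrent}f(K)=\mathcal K_{\mathcal B}(u)+\sum_{k\ge1}\big[\tfrac12\|B_k\|_2^2+\mathcal G(A_k)\big].$$
*If $(H,X)\notin\mathcal S$, the right side is infinite.*

For $\mathcal B=\mathbb C$ and $\varphi(1)=1$, a recurrent subspace is spanned by eigenvectors. Each contributes
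$$\tfrac12\lambda^2-1-2\int\log|\lambda-y|\,d\mathrm{SC}(y),$$
which is $\mathcal F_H(\lambda)$ outside $[-2,2]$ and $0$ inside. This gives the sum rule of [DKS] and its infinite-dimensional form [Mi].

#### 2.3.2 The general Marchenko–Pastur law

Let $\rho$ be a probability measure and $\nu$ a measure of mass $c\in(0,\infty)$, both compactly supported in $\mathbb R$. An atom of $\nu$ at $0$ does not affect (1.2), so we assume that there is none. Consider the Laguerre case with
$$\mathcal B=C(\operatorname{supp}\rho)\oplus C(\operatorname{supp}\nu),\qquad\varphi=\rho\oplus\nu,\qquad e_+=1\oplus0.$$
A system now consists of self-adjoint operators $R$ on $e_+H$ and $T$ on $e_-H$, with spectra in $\operatorname{supp}\rho$ and $\operatorname{supp}\nu$, and a bounded operator $Y=Xe_+$. Put $W=R+Y^*TY$. In the reference system, $W$ has distribution $\mu=\mu_{\rho,\nu}$, by asymptotic freeness [V].

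A *realization* of a normalized matrix measure $\Sigma$ is a system generated by an orthonormal tuple $u$ in $e_+H$ whose spectral measure for $W$ is $\Sigma$. We denote by $\Sigma_R$ the spectral measure of $u$ for $R$.

A *pair* of size $k$ consists of a normalized $k\times k$ measure $\Xi$ on $\operatorname{supp}\rho$ and a finite nonnegative $k\times k$ measure $\Psi$ on $\operatorname{supp}\nu$. Write $r_n$ and $m_n$ for their moments, and put $S=m_2$ and $C=r_2-r_1^2$. The *mean* of the pair is $\Lambda=r_1+m_1$, and its cost is
$$\Phi(\Xi,\Psi)=\mathcal K(\rho\,|\,\Xi)+\mathcal K(\nu\,|\,\Psi)+\log\det S+\operatorname{tr}S^{-1}C,$$
with $\Phi=\infty$ if $S$ is singular. Let $V(\lambda)$ be the infimum of $\Phi$ over **scalar** pairs of mean $\lambda$, and define
$$\mathcal F_{\rho,\nu}(\lambda)=V(\lambda)-1-2U(\lambda),\qquad U(\lambda)=\int\log|\lambda-y|\,d\mu(y).\tag{2.4}$$
Infima and minima over the empty set are $+\infty$.

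**Theorem 2.2.** *Let $\Sigma$ be a normalized, compactly supported $p\times p$ measure. Suppose that $\operatorname{supp}\Sigma\setminus\operatorname{supp}\mu$ is discrete, and list its points as $(\lambda_j)$, each repeated according to the rank of its mass. Then, in $[0,\infty]$,*
$$\mathcal K(\mu\,|\,\Sigma)+\sum_j\mathcal F_{\rho,\nu}(\lambda_j)=\min_{\text{realizations of }\Sigma}\Big\{\mathcal K(\rho\,|\,\Sigma_R)+\sum_{k\ge1}\mathcal G(A_k)\Big\}.$$
*If that set is not discrete, the right side is infinite. Moreover, $\mathcal F_{\rho,\nu}>0$ outside $\operatorname{supp}\mu$.*

Here $B_k=0$, because the $Z_k$ lie alternately in $e_+H$ and $e_-H$. The corresponding gem is immediate.

**Corollary 2.3.** *Write $\Sigma=h\,d\mu+\Sigma^{\rm s}$. Then $\Sigma$ has a realization with $\mathcal K(\rho|\Sigma_R)+\sum_k\mathcal G(A_k)<\infty$ if and only if*

1. *its support is discrete outside $\operatorname{supp}\mu$;*
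2. *$\sum_j\mathcal F_{\rho,\nu}(\lambda_j)<\infty$;*
3. *$\int\log\det h\,d\mu>-\infty$.*

To recover (1.1), take $\rho=\delta_0$ and $\nu=\tau^{-1}\delta_\tau$. Since $W=\tau Y^*Y$, the realization is unique up to unitary equivalence, and $\sqrt\tau\,Y^*$ is the bidiagonal factor of [GNR1, Section 2.2]. Hence
$$\mathcal G(A_{2k-1})=\tau^{-1}\operatorname{tr}G(\zeta_{2k-1}),\qquad\mathcal G(A_{2k})=\operatorname{tr}G(\tau^{-1}\zeta_{2k}).$$
Also $V(\lambda)=\tau^{-1}G(\lambda)+\log(\tau\lambda)$ for $\lambda>0$, and $V=\infty$ elsewhere. This is the Laguerre potential up to a constant, so $\mathcal F_{\rho,\nu}-\mathcal F_L$ is constant. To the right of the support, (1.2) gives $U=\lambda g-\log g+\tau^{-1}\log(1-\tau g)-1$. At the edge $\lambda=(1+\sqrt\tau)^2$, where $g=(\sqrt\tau+\tau)^{-1}$, this shows that the constant is zero.

## 3. The coefficient functional

### 3.1 Basics on determinants

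**Lemma 3.1.** *In the setting of (2.2):*

1. *$D_{\mathcal C}(u)=\inf_g\{\|gu\|^2-|u|-2\varphi\log|g|\}$, over invertible square matrices $g$ over $\mathcal C$.*
2. *$D_{\mathcal C}(gu)=D_{\mathcal C}(u)+2\varphi\log|g|$ for every square $g$.*
3. *If $P=\overline{\mathcal Cu}$, then $D_{\mathcal C}(u,v)=D_{\mathcal C}(u)+D_{\mathcal C}(P^\perp v)$.*

We use the following consequences freely, for any $\mathcal C$. By (1), $D$ is upper semicontinuous in the matrix coefficients of $u$, and $D(u\oplus v)\ge D(u)$. Together with (3), this gives
$$D(u,v+gu)=D(u,v)\le D(u)+D(v),\qquad\mathcal K(u,v)\ge\mathcal K(u)+\mathcal K(v).$$
If invariant subspaces $P_n$ increase to $P$, monotonicity and semicontinuity give
$$D(P_n^\perp v)\downarrow D(P^\perp v).\tag{3.1}$$

### 3.2 A closed form and a decomposition

Let $y$ be a basis of $K$, and let $\gamma_e$ be the Gram matrix of its entries of type $e$. Put
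$$E(y)=Q(K)+\sum_e\varphi(\bar e)\log\det\gamma_e,\qquad J(Z;K)=E(y)-D(Z^\perp Xy).$$
By Lemma 3.1(2), $J(Z;K)$ does not depend on the basis.

For a $\mathcal B$-invariant linear subspace $Z_0$, let $\mathcal R(Z_0)$ be the family of finite-dimensional subspaces having a basis with
$$y_j\in Z_0+\sum_{l<j}\mathcal BXy_l.\tag{3.2}$$
This family is stable under sums, and its union is $\mathcal AZ_0$.

**Proposition 3.2.** *If $Z=\overline{Z_0}$, then $J(Z;\cdot)$ is nondecreasing on $\mathcal R(Z_0)$, with supremum $\mathcal J(Z)$.*

Consequently
$$I(u):=\mathcal J(\overline{\mathcal Bu})-D(u)=\sup_{\operatorname{span}y\,\in\,\mathcal R(\mathcal Bu)}\big\{E(y)-D(u,Xy)\big\}.\tag{3.3}$$
The *moments* of $u$ are the numbers $\langle P(X)u_a,u_b\rangle$ with $P\in\mathcal A$.

**Theorem 3.3.** *There is a unitary invariant $F(H)\in[0,\infty]$ of systems with the following properties.*

1. *$I(u)=F(H_u)-D_{\mathcal A}(u)$ for every tuple $u$.*
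2. *$F$ is additive over countable direct sums, and continuous along increasing sequences of subsystems.*
3. *$F(H_u)$ is lower semicontinuous in the moments of $u$.*
4. *$F$ vanishes on tempered systems, and depends only on the singular part of a system.*

### 3.3 Outliers

**Proposition 3.4.**

1. *If $Z$ generates $H$ and $\mathcal J(Z)<\infty$, then (S1) holds.*
2. *If $F(H)=0$, the system is tempered. Any finite bound on $F(H)$ gives a bound on $\|X\|$.*
3. *An irreducible, non-tempered system with $X=0$ has $F(H)=\infty$.*

The next lemma is the analogue of continuing a finite Jacobi matrix by free coefficients.

**Lemma 3.5.** *Let $y,y'$ be tuples of opposite types in a representation $Z$ of $\mathcal B$. Suppose that $y$ is a basis of $K$ and that $\langle y_a',y_b\rangle=\langle y_a,y_b'\rangle$. There is a system on a space $H\supset Z$ with $Xy=y'$ and $\|X\|\le2\|XK\|+2\|\ell\|$ such that*
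$$I(v)=E(y)-D(v,y')$$
*whenever $K\in\mathcal R(\mathcal Bv)$ and $\overline{\mathcal B(v,y')}=Z$. For fixed $Z$ and $y$, the operator $X$ is norm continuous in $y'$.*

The last statement says that outliers of $W$ cannot share their cost.

**Proposition 3.6.** *If $\rho(\{\lambda\})<c$ and $V(\lambda)<\infty$, the infimum defining $V(\lambda)$ is attained. If the mean of a pair has eigenvalues $\lambda_1,\dots,\lambda_k$ with $\rho(\{\lambda_j\})<c$, then $\Phi(\Xi,\Psi)\ge\sum_jV(\lambda_j)$.*

## 4. Proof of Theorems 2.1 and 2.2: From the decomposition to sum rules

### 4.1 Proof of Theorem 2.1

For finite $u$, adding $\|u\|^2-|u|$ to Theorem 3.3(1) gives
$$\mathcal K_{\mathcal A}(u)+F(H)=\mathcal K_{\mathcal B}(u)+\mathcal J(Z).\tag{4.1}$$
For infinite $u$, the entropies are defined as the increasing limits over the initial segments $u^{(p)}$. By (3.1), $J(\overline{\mathcal Bu^{(p)}};K)\uparrow J(Z;K)$. Also $\mathcal R(\mathcal Bu^{(p)})\uparrow\mathcal R(\mathcal Bu)$. Proposition 3.2 and Theorem 3.3(2) therefore extend (4.1) to this case.

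Suppose that (S1) holds. The kernel $\mathfrak I$ of $C^*(\mathcal B,X\oplus s)\to C^*(\mathcal B,s)$ then acts on $H$ by compact operators. A nondegenerate $C^*$-algebra of compact operators acts as a direct sum of irreducible representations. Hence
$$H=H^{(0)}\oplus\bigoplus_{j\ge1}H^{(j)},\tag{4.2}$$
where $H^{(0)}$ is tempered and the other summands are irreducible and non-tempered.

If the right side of (4.1) is finite, (S1) holds by Proposition 3.4(1). Applying (4.2) to a subsystem with $X=0$, we obtain (S2) from Proposition 3.4(3). It remains to show that $F(H)=\sup_Kf(K)$ on $\mathcal S$.

**Lower bound.** Let $K$ be recurrent, with $w=\Gamma Xw$. Put
$$L=1_w-\Gamma s,\qquad g=(L^*L+\delta)^{-1/2},\qquad v=w\oplus\varepsilon g\Omega .$$
Then $v-\Gamma Xv=\varepsilon Lg\Omega$, and $D(Lg\Omega)\le0$ because $\|Lg\|\le1$. Thus
$$D(v,Xv)\le2|w|\log\varepsilon+D(Xv),\qquad D_{\mathcal A}(v)\ge2|w|\log\varepsilon+2\varphi\log g .$$
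By Theorem 3.3 and (3.3),
$$F(H)\ge I(v)+D_{\mathcal A}(v)\ge E(v)-D(Xv)-\varphi\log(L^*L+\delta).$$
Letting $\varepsilon\to0$ and then $\delta\to0$ gives $F(H)\ge f(K)$.

**Upper bound for $H_w$.** We may assume that $f^*:=\sup_Kf(K)$ is finite. Let $w$ be a basis of a recurrent subspace $K$. We show that $F(H_w)\le f^*$.

Adding to a recurrent subspace $K'$ a vector of $\mathcal BXK'$ of definite type keeps it recurrent. Hence every finite subset of $\mathcal AK$ lies in a recurrent $K'\supset K$. Let $w'=\Gamma'Xw'$ be an orthonormal basis of $K'$.

Let $\omega$ have the types of $w'$ and density $1_{w'}$, in a new multiple of $L^2(\mathcal B)$. Apply Lemma 3.5 with
$$Z=\overline{\mathcal BXw'}\oplus\overline{\mathcal B\omega},\qquad y=v=w'+\varepsilon\omega,\qquad y'=Xw'.$$
In the resulting system $X^\varepsilon$ we have $v-\Gamma'X^\varepsilon v=\varepsilon\omega$. Therefore
$$I(v)=E(v)-D(Xw')-2|w'|\log\varepsilon,$$
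$$D_{\mathcal A}(v)+2\varphi\log|1_{w'}-\Gamma's|=D_{\mathcal A}(\varepsilon\omega)\le2|w'|\log\varepsilon .$$
It follows that $F(H_v)\le f(K')+o(1)$ as $\varepsilon\to0$.

Given finitely many monomials $P=b_0xb_1\cdots xb_n$, choose $K'$ to contain all the vectors $b_jXb_{j+1}\cdots Xb_nw_a$. The operators $X^\varepsilon$ are uniformly bounded, and $X^\varepsilon w'=Xw'+O(\varepsilon)$. Hence $P(X^\varepsilon)w=P(X)w+O(\varepsilon)$. Since $w$ lies in $H_v$, Theorem 3.3(2) and (3) give $F(H_w)\le f^*$.

**Existence of recurrent subspaces.** Fix $j\ge1$ in (4.2). By (S2), $X\ne0$ on $H^{(j)}$, so $Xa_0\neq0$ on $H^{(j)}$ for some $a_0\in\mathfrak I$. Choose $a\in\mathcal A$ close to $a_0$, and put $P=a^*x^2a$. Then $\lambda:=\|P(X)|_{H^{(j)}}\|>\|P(s)\|$.

By (S1), $P(X)\xi=\lambda\xi$ for some nonzero $\xi\in H^{(j)}$. Expand $P$ into monomials $b_0xb_1\cdots xb_n$, all with $n\ge1$. Let $K_j$ be spanned by the vectors
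$$e\,b_lXb_{l+1}\cdots Xb_n\xi\qquad(1\le l\le n),$$
over all these monomials and all types $e$. Since $\xi=\lambda^{-1}P(X)\xi\in\mathcal BXK_j$, each spanning vector belongs to $\mathcal BXK_j$. Thus $K_j$ is recurrent and nonzero, and it generates $H^{(j)}$.

The upper bound applied to $K_1+\dots+K_n$ gives $\sum_{j\le n}F(H^{(j)})\le f^*$. By Theorem 3.3(2) and (4), $F(H)\le f^*$. ∎

### 4.2 Proof of Theorem 2.2

Write $W_0$ for $W$ in the reference system. Its spectrum is $\operatorname{supp}\mu$. We first note that
$$\rho(\{\lambda\})<c\qquad(\lambda\notin\operatorname{supp}\mu).\tag{4.3}$$
Indeed, suppose that $q=1_{\{\lambda\}}(R)\neq0$. Since $(W_0-\lambda)q=sTsq$, the operator $sq$ is bounded below on the range of $q$. Now $qs^2q$ has a classical Marchenko–Pastur distribution of ratio $\rho(\{\lambda\})/c$. Its support avoids $0$ only if that ratio is less than $1$.

**Lower bound.** Take a realization of finite cost. By (S1), the essential spectrum of $W$ lies in $\operatorname{supp}\mu$, which gives the discreteness assertion. Restricting Lemma 3.1(1) to functions of $W$ gives $\mathcal K_{\mathcal A}(u)\ge\mathcal K(\mu|\Sigma)$. By (4.1), it suffices to prove
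$$F(H)\ge\sum_{j\le k}\mathcal F_{\rho,\nu}(\lambda_j)\tag{4.4}$$
whenever $v$ is orthonormal and $Wv=\Lambda v$, with $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_k)$.

Put $z=Xv$. Let $\Xi$ be the spectral measure of $v$ for $R$, and $\Psi$ that of $z$ for $T$. This pair has mean $\Lambda$, and $S$ is the Gram matrix of $Tz$. Set
$$v_\varepsilon=v\oplus\varepsilon(W_0-\Lambda)^{-1}\Omega,\qquad z_\varepsilon=Xv_\varepsilon,\qquad y_\varepsilon=(v_\varepsilon,Tz_\varepsilon).$$
The Gram matrix of $Tz_\varepsilon$ is $S+\varepsilon^2S'$ with $S'>0$. Also $XTz_\varepsilon=(\Lambda-R)v_\varepsilon+\varepsilon\Omega$. Hence
$$D(v_\varepsilon,Xy_\varepsilon)\le D(v_\varepsilon)+D(z_\varepsilon)+2k\log\varepsilon,\qquad D_{\mathcal A}(v_\varepsilon)\ge2k\log\varepsilon-2\sum U(\lambda_j).$$
Theorem 3.3 and (3.3) give
$$F(H)\ge E(y_\varepsilon)-D(v_\varepsilon)-D(z_\varepsilon)-2\sum U(\lambda_j).\tag{4.5}$$

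Suppose first that $S>0$. The component of $XTz$ orthogonal to the span of $v$ has Gram matrix $C$, so
$$E(v,Tz)=\|z\|^2+\operatorname{tr}S^{-1}C-k(1+c)+\log\det S.\tag{4.6}$$
Letting $\varepsilon\to0$ in (4.5) gives $F(H)\ge\Phi(\Xi,\Psi)-k-2\sum U(\lambda_j)$. Then (4.3) and Proposition 3.6 give (4.4).

Suppose next that the space $N$ of scalar rows $\alpha$ with $\alpha Tz=0$ has dimension $d\ge1$. Then $E(y_\varepsilon)\ge2d\log\varepsilon-O(1)$, and the density of $z$ has nullity at least $d$, $\nu$-almost everywhere.

For $\alpha\in N$ we also have $\alpha(\Lambda-R)v=0$. The density of $v$ at $x$ therefore has nullity at least $d-d_x$, where $d_x=\dim\{\alpha\in N:\alpha\Lambda=x\alpha\}$. Note that $\sum_xd_x\le d$.

The perturbation changes both densities by $\varepsilon^2$ times a bounded function. With $\kappa=\max_j\rho(\{\lambda_j\})$, we get
$$D(z_\varepsilon)\le2dc\log\varepsilon+O(1),\qquad D(v_\varepsilon)\le2d(1-\kappa)\log\varepsilon+O(1).$$
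The right side of (4.5) is thus at least $2d(c-\kappa)\log(1/\varepsilon)-O(1)$. By (4.3), $F(H)=\infty$, and (4.4) holds again.

**A system with one prescribed outlier.** Let $\lambda\notin\operatorname{supp}\mu$ with $V(\lambda)<\infty$, and let $(\Xi,\Psi)$ be a minimizing scalar pair. In
$$Z=L^2(\Xi)\oplus L^2(\Psi)\oplus L^2(\rho),$$
let $v,z,\omega$ be the three constant functions $1$. They have types $e_+,e_-,e_+$. Apply Lemma 3.5 with
$$y=(v,Tz),\qquad y'=\big(z,(\lambda-R)v+\varepsilon\omega\big).$$
The required symmetry is the relation $r_1+m_1=\lambda$. We obtain $(W-\lambda)v=\varepsilon\omega$. For $\varepsilon>0$,
$$I(v)=E(y)-D(v)-D(z)-2\log\varepsilon,\qquad D_{\mathcal A}(v)+2U(\lambda)\le2\log\varepsilon .$$
By (4.6), $F(H_v)\le\mathcal F_{\rho,\nu}(\lambda)+o(1)$.

By Theorem 3.3(3), the system $H^\lambda$ generated by $v$ at $\varepsilon=0$ satisfies $F(H^\lambda)\le\mathcal F_{\rho,\nu}(\lambda)$. In it $Wv=\lambda v$, so it is not tempered. Proposition 3.4(2) gives $\mathcal F_{\rho,\nu}(\lambda)>0$.

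**An optimal realization.** Suppose that the left side of the sum rule is finite. Write
$$\Sigma=h\,d\mu+\Sigma'+\sum_j\alpha_j\alpha_j^*\delta_{\lambda_j},$$
where $\alpha_j\in\mathbb C^p$, and $\Sigma'$ is singular and carried by $\operatorname{supp}\mu$.

The measure $\Sigma'$ defines a positive functional on $M_p(C^*(e_+,W_0))$. Extend it, with the same norm, to $M_p(C^*(\mathcal B,s))$. The GNS construction gives a tuple $u'$ of type $e_+$, in a tempered system, with spectral measure $\Sigma'$.

Let $v_j\in H^{\lambda_j}$ be the eigenvectors just constructed. By Proposition 3.4(2), these systems are uniformly bounded. The tuple
$$u=h(W_0)^{1/2}\Omega\oplus u'\oplus\bigoplus_j\alpha_jv_j$$
therefore generates a realization of $\Sigma$. It satisfies $\mathcal K_{\mathcal A}(u)\le\mathcal K(\mu|\Sigma)$ and $F(H_u)\le\sum_j\mathcal F_{\rho,\nu}(\lambda_j)$. By (4.1), it attains the lower bound. ∎

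## 5. Proof of Proposition 3.2 and Theorem 3.3: The chain rule

### 5.1 Proof of Proposition 3.2

Put $Z[K]=\overline{Z+\mathcal BXK}$. If $K'\perp K$ has orthonormal basis $w'$, then
$$Q(K\oplus K')-Q(K)=\|K^\perp XK'\|_2^2-\tfrac12\|K'XK'\|_2^2-|Xw'|.\tag{5.1}$$
If moreover $K\oplus K'\subset Z[K]$, Lemma 3.1(3) gives
$$J(Z;K\oplus K')=J(Z;K)+\|(Z[K]-K)XK'\|_2^2-\tfrac12\|K'XK'\|_2^2+\mathcal K_{\mathcal B}(Z[K]^\perp Xw').\tag{5.2}$$
The increment is nonnegative. Adding the vectors (3.2) one at a time proves monotonicity.

A basis as in (3.2) for $Z$ is a limit of such bases for $Z_0$, and $J(Z;\cdot)$ is lower semicontinuous. We may therefore assume that $Z_0=Z$.

For $K\subset Z$ with orthonormal basis $w$, (5.2) reads
$$J(Z;K)=\|B_1K\|_2^2-\tfrac12\|KB_1K\|_2^2+\mathcal K_{\mathcal B}(A_1w).$$
Both the quadratic part and the entropy increase with $K$. The supremum is $j_1=\frac12\|B_1\|_2^2+\mathcal G(A_1)$.

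Now fix $K\in\mathcal R(Z)$, and let $y$ be a basis of a complement of $K\cap Z$ in $K$. Choose increasing subspaces $K_n\subset Z$, containing $K\cap Z$, with dense union and with $J(Z;K_n)\to j_1$. Then $K_n^\perp y$ tends to the linearly independent tuple $Z^\perp y$, and $Z[K_n]\uparrow Z_1\oplus Z_2$. By (5.1), Lemma 3.1(3) and (3.1),
$$J(Z;K)\le\lim_nJ(Z;K_n+K)=j_1+J'(Z_2;Z^\perp K)\le\sup_{\mathcal R(Z)}J(Z;\cdot).\tag{5.3}$$
Here a prime refers to the system $X'=Z^\perp XZ^\perp$ on $Z^\perp$. Its Jacobi coefficients, starting from $Z_2$, are $A_2,B_2,A_3,\dots$.

The map $K\mapsto Z^\perp K$ sends $\mathcal R(Z)$ into $\mathcal R'(\mathcal BZ^\perp XZ)$, as one sees by projecting (3.2). It is onto: given a recursion for $X'$, first add the finitely many vectors of $Z$ that occur in it. Finally, $\mathcal BZ^\perp XZ$ is dense in $Z_2$.

Iterating the last inequality in (5.3) shows that the supremum dominates every partial sum of $\mathcal J(Z)$. Iterating the first gives $J(Z;K)\le\mathcal J(Z)$, because $K$ lies in finitely many $Z_k$. ∎

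### 5.2 Properties of $I$

The number $I(u)$ depends only on the moments of $u$, and not on the order of its entries. Moreover
$$I(u)\ge|u|-\|u\|^2,\qquad I(\Omega)=0.\tag{5.4}$$
The inequality follows from (2.2). For $\Omega$ we have $B_k=0$ and $A_k=\ell|_{Z_k}$, so the equality follows from (2.1).

**Lemma 5.1.** *The functional $I$ is lower semicontinuous in the moments, and*
$$I(u,v)=I(u)+I(H_u^\perp v).\tag{5.5}$$

**Proof.** Each basis $y$ in (3.3) is obtained from $u$ by a finite recursion (3.2). For a tuple with nearby moments, the same recursion gives a linearly independent tuple. The term $E(y)$ is continuous in the moments, and $-D(u,Xy)$ is lower semicontinuous. Taking the supremum proves the first claim.

Suppose that $H_u\perp H_v$. The subspaces $K\oplus K'$, with $K\in\mathcal R(\mathcal Bu)$ and $K'\in\mathcal R(\mathcal Bv)$, are cofinal in $\mathcal R(\mathcal B(u,v))$. The expression in (3.3) is additive on them. Hence $I(u,v)=I(u)+I(v)$.

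Let $a$ be a matrix over $\mathcal A$. Choose $K_0\in\mathcal R(\mathcal Bu)$ containing the entries of $au$. These entries then lie in $\mathcal Bu+\mathcal BXK_0$. Replacing $v$ by $v+au$ changes neither the admissible subspaces containing $K_0$ nor $D(u,v,Xy)$ on them. Thus $I(u,v+au)=I(u,v)$.

By semicontinuity, $I(u,v+v')\le I(u,v)$ for every tuple $v'$ in $H_u$. Applying this to $-v'$ gives equality. Taking $v'=-H_uv$ proves (5.5). ∎

**Lemma 5.2.** *If $u$ lies in a multiple of $\mathbb F$, then $I(u)=-D_{\mathcal A}(u)$.*

**Proof.** In such a system, $H_u$ is invariant under $\mathcal M$. By (5.5), adding to one of two tuples a matrix over $\mathcal M$ applied to the other preserves $I$. For an invertible square matrix $g$ over $\mathcal M$, Whitehead's identity is
$$\begin{pmatrix}1&g\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-g^{-1}&1\end{pmatrix}\begin{pmatrix}1&g\\0&1\end{pmatrix}=\begin{pmatrix}0&g\\-g^{-1}&0\end{pmatrix}.$$
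Apply it to $(\Omega,u)$, placed in orthogonal systems. We obtain
$$I(gu)+I(g^{-1}\Omega)=I(u).$$
For $u=\Omega$, this and (5.4) show that $I(g\Omega)=-I(g^{-1}\Omega)$ is finite. Hence $I(gu)=I(g\Omega)+I(u)$.

For self-adjoint $a$, (5.4) now gives
$$I(\exp(a)\Omega)=nI(\exp(a/n)\Omega)\ge n\,\varphi\big(1_u-\exp(2a/n)\big)\longrightarrow-2\varphi(a).$$
The same inequality for $-a$ gives equality. Since $I(g\Omega)$ depends only on $gg^*$, we conclude that
$$I(gu)=I(u)-2\varphi\log|g|.$$
Together with (5.4) and Lemma 3.1(1), this yields $I(u)\ge-D_{\mathcal A}(u)$.

Conversely, truncate the density $h$ of $u$ to $h_n=(h\vee n^{-1})\wedge n$. The moments of $h_n^{1/2}\Omega$ tend to those of $u$. Therefore $I(u)\le\lim(-\varphi\log h_n)=-D_{\mathcal A}(u)$. ∎

### 5.3 Proof of Theorem 3.3

Let $v$ be any tuple generating the singular part of $H_u$, for instance $u^{\rm s}$. By disjointness, $v\oplus\Omega$ generates $H_v\oplus H_\Omega$. Apply (5.5) to $(u,v\oplus\Omega)$ in both orders:
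$$I(u)+I(\Omega)=I(v\oplus\Omega)+I(u^{\rm ac}).$$
By Lemma 5.2, $I(u)=I(v\oplus\Omega)-D_{\mathcal A}(u)$.

Taking $u=v'\oplus\Omega$, where $v'$ generates the same singular system, shows that $I(v\oplus\Omega)$ does not depend on $v$. Define $F(H_u)$ to be this number. Then (1) holds, $F$ vanishes on normal systems, and (5.5) gives finite additivity.

By (1),
$$I(\delta u\oplus\Omega)=F(H_u)-\varphi\log(1_u+\delta^2h_u)\ \uparrow\ F(H_u)\qquad(\delta\downarrow0).$$
This proves (3). By (5.4) the left side is at least $-\delta^2\|u\|^2$, so $F\ge0$. In particular, $F$ is monotone under inclusion.

For a general system put $F(H)=\sup_uF(H_u)$. This is still finitely additive. Projecting a tuple onto an increasing sequence of subsystems and using (3) proves (2).

Finally, a tuple in a tempered system defines a positive functional on matrices over $C^*(\mathcal B,s)$. This algebra is faithfully represented in $\mathcal M$. By the bipolar theorem, the functional is a weak-$*$ limit of positive normal functionals. Hence (3) gives (4). ∎

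## 6. Proof of Proposition 3.4 and Lemma 3.5

We use the universal property of the Toeplitz algebra [P, FR]: if $\mathcal B$ is mapped unitally to a $C^*$-algebra containing an element $a$ with $a^*ba=\eta(b)$ for all $b$, then
$$\|P(a+a^*)\|\le\|P(s)\|\qquad(P\in\mathcal A).\tag{6.1}$$

### 6.1 Proof of Proposition 3.4

**(1)** Write $X=A+A^*+B$, where $A=\sum A_k$ and $B=\sum B_k$. Then $\|B\|_2^2\le2\mathcal J(Z)$. The operator $\Delta_b=A^*bA-\eta(b)$ preserves each $Z_k$.

Let $w$ be an orthonormal tuple in $Z_k$ of length at most two, and put $z=Aw$. For each $\delta>0$ there is $C_\delta\ge1$ with $|t-1|\le\delta+C_\delta G(t)$. Therefore
$$|\langle\Delta_bw_a,w_{a'}\rangle|\le\|b\|\big(\varphi|h_z-1_z|+\|z^{\rm s}\|^2\big)\le\|b\|\big(2\delta\varphi(1)+C_\delta\mathcal K_{\mathcal B}(z)\big).\tag{6.2}$$
Hence $\|\Delta_bZ_k\|\le\|b\|\,\theta(\mathcal G(A_k))$ for a finite nondecreasing function $\theta$ with $\theta(0+)=0$. These norms tend to $0$.

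Each $\Delta_bZ_k$ is compact. Indeed, choose $w_0$ almost attaining $\mathcal G(A_k)$. By superadditivity, $\mathcal K_{\mathcal B}(Aw)$ is small for every $w$ orthogonal to $w_0$, and (6.2) applies.

Thus $\Delta_b$ and $B$ are compact. Applying (6.1) in the Calkin algebra gives (S1).

**(2)** It suffices to consider $H=H_v$ with $v$ singular. The tuple $u=\delta v\oplus\Omega$ generates $H_v\oplus H_\Omega$, and (2.2) and Theorem 3.3 give
$$\mathcal J(\overline{\mathcal Bu})\le F(H)+\delta^2\|v\|^2.$$
The estimates on $B$ and $\Delta_1$ then bound $\|X\|$.

If $F(H)=0$, both $B$ and $\Delta_b$ tend to $0$ in norm along $\delta=1/n$. Apply (6.1) in the algebra of bounded sequences of operators modulo null sequences. This shows that the system is tempered.

**(3)** Suppose that $H$ is irreducible, $X=0$ and $F(H)<\infty$. We show that $H$ is tempered.

Let $w$ be an orthonormal tuple, and let $\kappa$ be the trace of the support of its $\mathcal B$-density. For $v=w\oplus\varepsilon\Omega$ we have
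$$D(Xv)=2|Xw|\log\varepsilon,\quad D(v)\le2(|w|-\kappa)\log\varepsilon+O(1),\quad D_{\mathcal A}(v)\ge2|w|\log\varepsilon .$$
Since $E(v)\ge-|Xw|$, Theorem 3.3 and (3.3) give $F(H)\ge2(\kappa-|Xw|)\log\varepsilon-O(1)$. Hence
$$0<|Xw|\le\kappa.\tag{6.3}$$

So $H$ is a normal irreducible representation of the finite von Neumann algebra $\mathcal N$ generated by $\mathcal B$ in $\mathcal M$. It is therefore finite-dimensional. Take $w$ to be a basis, and let $n_{ab}\in\mathcal N$ be the corresponding matrix units. The density of $w$ is a multiple of $(n_{ab})$, so $\kappa=\varphi(n_{11})$.

The column $(sn_{a1})_a$ equals $L_++L_-^*$, where $L_+=(\ell n_{a1})_a$ is a column and $L_-=(n_{1a}\ell)_a$ is a row. By (2.1),
$$L_+^*L_+=|Xw|\,n_{11},\qquad L_-^*L_-L_+=\kappa L_+ .$$
Thus $M=-\kappa^{-1}L_-L_+$ satisfies $L_-^*M=-L_+$, and it is a contraction by (6.3).

Take a nonzero $\xi_0\in n_{11}L^2(\mathcal B)$ and put $\xi=\sum_{j=0}^mM^j\xi_0$. The terms are orthogonal, with nonincreasing norms, and $(L_++L_-^*)\xi=L_+M^m\xi_0$. Hence
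$$\sum_a\|sn_{a1}\xi\|^2\le\frac{|Xw|}{m+1}\|\xi\|^2 .$$
The maps $w_a\mapsto n_{a1}\xi/\|\xi\|$ are $\mathcal B$-linear isometries from $H$ to $\mathbb F$. They asymptotically intertwine $X=0$ with $s$, so $H$ is tempered. ∎

### 6.2 Proof of Lemma 3.5

Let $H=Z\oplus\bigoplus_{n\ge1}\mathcal T^n(Z\ominus K)$. Define $\ell$ as before on $K^\perp$, and put $\ell=0$ on $K$. Let $X_0$ be the self-adjoint operator with $X_0y=y'$ and $K^\perp X_0K^\perp=0$. Then $X=X_0+\ell+\ell^*$ satisfies $Xy=y'$, the norm bound and the continuity statement.

Extend $K$ one vector at a time as in (3.2). We claim that every resulting subspace $K'$ satisfies
$$Z[K']=Z\oplus\mathcal T(K'\ominus K).$$
This holds for $K'=K$. Suppose that it holds for $K'$, and let $w\in Z[K']\ominus K'$ be a unit vector of type $e$. Then $X_0w\in K$ and $\ell^*w\in K'$, so $Xw\in\ell w+K'$. This proves the claim for $K'+\mathbb Cw$.

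The vector $\ell w$ is orthogonal to $Z[K']$, has density $\bar e$ and has no singular part. The increment in (5.2) therefore vanishes. Hence the supremum (3.3) is attained at $K$. ∎

## 7. Proof of Proposition 3.6: Additivity over the outliers

### 7.1 A lower bound

Apply Lemma 3.1(1) to $\Xi$ with $g^*g=1+(x-r_1)S^{-1}(x-r_1)$, and to $\Psi$ with $g^*g=\frac12+t^2S^{-1}$. This gives
$$\mathcal K(\rho|\Xi)+\operatorname{tr}S^{-1}C+\log\det S\ge\int\log\det\big(S+(x-r_1)^2\big)\,d\rho,$$
$$\mathcal K(\nu|\Psi)\ge\tfrac12\operatorname{tr}m_0-k+\int\log\det\big(\tfrac12+t^2S^{-1}\big)\,d\nu .$$
By Cauchy–Schwarz, $m_1^2\le(\operatorname{tr}m_0)S$. Hence
$$S+(x-\Lambda)^2\le(2+2\operatorname{tr}m_0)\big(S+(x-r_1)^2\big).$$
Absorbing the logarithm of the prefactor, we obtain a constant $c_k$, depending only on $k$, such that
$$\Phi\ge\int\log\det\big(S+(x-\Lambda)^2\big)d\rho+\int\log\det\big(\tfrac12+t^2S^{-1}\big)d\nu+\tfrac14\operatorname{tr}m_0-c_k.\tag{7.1}$$

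### 7.2 Finitely supported measures

Assume that $\rho$ and $\nu$ have finite supports and that $\nu$ has a nonzero atom. Assume also that $\Lambda$ is diagonal, with distinct eigenvalues outside $\operatorname{supp}\rho$.

By (7.1), $m_0$ and $S^{-1}$ are bounded on each sublevel set of $\Phi$ among pairs of mean $\Lambda$. The two entropies are then bounded too. Hence $\Phi$ has a minimizer with positive definite densities $\xi,\psi$.

The constraints $r_0=1$ and $r_1+m_1=\Lambda$ are linear. There are therefore Hermitian multipliers $\Theta_0,\Theta$ with
$$\psi(t)^{-1}=1-t\Theta+t^2N,\qquad\xi(x)^{-1}=\Theta_0-x\Theta_1+x^2S^{-1},\tag{7.2}$$
where
$$N=S^{-1}-S^{-1}CS^{-1},\qquad\Theta_1=\Theta+S^{-1}r_1+r_1S^{-1}.$$
We show that $\Theta$ and $N$ commute with $\Lambda$.

Simultaneous unitary conjugation preserves $\Phi$ and the constraint $r_0=1$. Stationarity under these conjugations gives $[\Theta,\Lambda]=0$.

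Multiply the first equation of (7.2) on the right by $t\psi(t)$ and integrate:
$$m_1-\Theta S+Nm_3=\textstyle\int t\,d\nu .$$
Multiply on the right by $N$ and use $SN=1-CS^{-1}$. It follows that
$$m_1N+\Theta CS^{-1}\quad\text{is Hermitian}.\tag{7.3}$$
In the same way, the second equation gives
$$\Theta_0-\Theta_1r_1+S^{-1}r_2=1,\qquad\Theta_0r_1-\Theta_1r_2+S^{-1}r_3=\textstyle\int x\,d\rho .$$
Eliminate $\Theta_0$ and multiply on the right by $S^{-1}$:
$$r_1N-\Theta CS^{-1}=\Big(\int x\,d\rho\Big)S^{-1}+S^{-1}\big(r_1C+Cr_1+r_1^3-r_3\big)S^{-1}.$$
The right side is Hermitian. Adding (7.3) shows that $\Lambda N$ is Hermitian, so $[N,\Lambda]=0$.

Thus $\Theta$ and $N$ are diagonal. By (7.2), so are $\psi$, $S$, $m_1$ and $r_1=\Lambda-m_1$. Hadamard's inequality for $\det\xi$ now gives
$$\Phi(\Xi,\Psi)\ge\sum_j\Phi(\Xi_{jj},\Psi_{jj})\ge\sum_jV(\lambda_j).\tag{7.4}$$
Since we started from a minimizer, the bound $\Phi\ge\sum_jV(\lambda_j)$ holds for every pair of mean $\Lambda$.

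### 7.3 General measures

Let $\rho_n\to\rho$ and $\nu_n\to\nu$ weakly, with supports contained in those of the limits. Let $\lambda^{(n)}\to\lambda$, where $\rho(\{\lambda\})<c$. Writing $V_n$ and $\Phi_n$ for the functionals of $(\rho_n,\nu_n)$, we claim that
$$V(\lambda)\le\liminf_nV_n(\lambda^{(n)}).\tag{7.5}$$

Take scalar pairs of means $\lambda^{(n)}$ with $\Phi_n$ bounded above. Choose $\delta>0$ such that
$$\rho([\lambda-\delta,\lambda+\delta])<\nu(\{|t|>\delta\}).$$
If $S_n\to0$ along a subsequence, the sum of the two integrals in (7.1) tends to $+\infty$. Hence $S_n$ is bounded away from $0$. Then (7.1) also bounds the masses of $\Psi_n$, so a subsequence of the pairs converges weakly.

The moments converge, and by Lemma 3.1(1) the entropies are jointly lower semicontinuous. This proves (7.5). With constant $\rho_n,\nu_n,\lambda^{(n)}$, the same argument shows that $V(\lambda)$ is attained.

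Finally, take a pair of size $k$ with $\Phi<\infty$. Choose finite $1/n$-nets in the two supports, and push $\rho,\Xi,\nu,\Psi$ forward to the nearest net points. Every net point receives positive reference mass. The entropies do not increase, by Jensen's inequality, and the moments converge. Thus $\limsup\Phi_n\le\Phi$.

Perturb $\Psi_n$ slightly at a nonzero atom, so that the mean has distinct eigenvalues outside $\operatorname{supp}\rho_n$. We can do this while preserving the last inequality and the convergence of the means. Applying (7.4) and then (7.5) gives $\Phi\ge\sum_jV(\lambda_j)$. ∎

## Appendix: Proof of Lemma 3.1

These are standard properties of the Fuglede–Kadison determinant; compare [A1]. We use the following facts from [HS]. For operators $a$ affiliated with a finite von Neumann algebra and satisfying $\varphi\log^+|a|<\infty$, the function $\varphi\log|a|$ is additive on products and invariant under adjoints. On a block triangular operator, it is the sum of its values on the diagonal blocks.

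Since $h_{gu}=gh_ug^*$, statement (2) follows at once.

The inequality $\le$ in (1) follows from (2) and $\log t\le t-1$. For the converse, note that the von Neumann algebra generated by $\mathcal C$ on $H\oplus L^2(\mathcal N)$ is a direct sum $\mathcal N\oplus\mathcal N^{\rm s}$. Put $h_n=(h_u\vee n^{-1})\wedge n$. By Kaplansky's theorem, $h_n^{-1/2}\oplus n^{-1}1_u$ is a strong limit of positive matrices over $\mathcal C$ with the same spectral bounds. The infimum is therefore at most
$$\varphi(h_n^{-1}h_u)+n^{-2}\|u^{\rm s}\|^2-|u|+\varphi\log h_n .$$
The upper limit of this expression is at most $D_{\mathcal C}(u)$.

For (3), the projection onto the normal part is central, so we may assume that the representation is normal. Regard tuples as matrices with entries in $L^2(\mathcal N)$, so that $h_u=uu^*$. If $h_u$ has a kernel, both sides of (3) are $-\infty$. Otherwise write $u=h_u^{1/2}o$ with $oo^*=1_u$. Then $Pv=(vo^*)o$, and $h_{(u,v)}=aa^*$ with
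$$a=\begin{pmatrix}h_u^{1/2}&0\\ vo^*&h_{P^\perp v}^{1/2}\end{pmatrix}.$$
The triangular formula gives (3). ∎
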